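# Monotonicity of the Hitchin metric and the energy for cyclic Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on the $\mathrm{SL}_2$ Hitchin section, and on the cyclic locus of the Hitchin section in every rank, Hitchin's $L^2$ metric is strictly smaller than the semiflat metric. After rescaling, it increases to the semiflat metric along every ray. The proof rests on a positivity property of the harmonic metric in holomorphic families. As an application, we show that the energy is convex along rays. This gives the optimal lower bound in the Wolf–Minsky inequality, and it shows that the regular polygon maximizes the regularized area among polynomial differentials of a given degree.

## 1. Introduction

The subject of this paper is the comparison of the *Hitchin metric* and the *semiflat metric* at finite distance.

The moduli space of Higgs bundles on a compact Riemann surface carries a hyperkähler metric [Hit87]. It is defined through the solution of a nonlinear elliptic equation and has no explicit expression. The semiflat metric, in contrast, is computed from the periods of the spectral curve. Gaiotto, Moore and Neitzke [GMN13] predicted that the two metrics become exponentially close along a generic ray to infinity.

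This prediction has been studied intensively. Mazzeo, Swoboda, Weiss and Witt [MSWW19] obtained polynomial decay of the difference in rank two, and Dumas and Neitzke [DN19] obtained exponential decay on the Hitchin section. Fredrickson [Fre20] and Mochizuki [Moc23] treated higher rank, and the rate in rank two was sharpened in [Moc24]. Singular spectral curves are considered in [HHL25]. All of these results estimate the size of the difference for large Higgs fields. They leave open whether the difference has a sign, and whether the convergence is monotone. We settle both questions on the Hitchin section in rank two, and on its cyclic locus in every rank.

The mechanism is the following. A holomorphic $n$-differential $q$ defines a cyclic Higgs bundle, whose harmonic metric is a diagonal matrix $\mathrm{diag}(e^{-\ell_1},\dots,e^{-\ell_n})$. When $q$ moves in a holomorphic family, each $\ell_j$ has a curvature form $\Theta_j$ on the total space of the family. The derivative of the rescaled Hitchin metric along a ray turns out to be the fibre integral of $\sum_j\Theta_j\wedge\Theta_j$. We prove that $\Theta_j$ is positive for $j\le n/2$, and the monotonicity follows.

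Two earlier results are close to this positivity theorem. Its restriction to a single surface is an inequality of Dai and Li [DL19, DL20], who also proved that the energy density increases along rays. Its restriction to $q=0$ is Wolpert's theorem on the curvature of the hyperbolic metric in families [Wolp86]. We use the horizontal lifts of Siu and Schumacher, and Schumacher's elliptic identity for them [Siu86, Sch12]. The new point is that, for the Toda equation, this identity closes up into a system which obeys a maximum principle.

We now summarize the results. Put $q_t=t^{n/2}q$ for $t>0$, so that the flat metric $|q|^{2/n}$ is multiplied by $t$.

*(a). Positivity.* For $j\le n/2$, the form $\Theta_j$ is a Kähler form on the universal curve over the bundle of $n$-differentials on Teichmüller space (Theorem 3.3).

*(b). The Hitchin metric.* For nonzero $q$ and $\dot q$, the rescaled norm $t^{-1}\|\dot q_t\|^2_{q_t}$ increases strictly to the semiflat norm of $\dot q$ at $q$ (Theorem 4.2). No assumption is made on the zeros of $q$. This is the main theorem.

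*(c). The energy.* Let $A(q)$ be the energy minus the area of the spectral curve. Then $A(q_t)$ is convex and nonincreasing in $t$, both on compact surfaces (Theorem 5.4) and for polynomial differentials on $\mathbb C$ (Theorem 5.6). Its limits are expressed by the constants
$$A_n(d)=\frac{\pi(n^2-1)\,d^2}{24\,(n+d)} .\tag{1.1}$$

Table 1 collects these statements; the $d_i$ are the orders of the zeros of $q$.

| quantity | $t\to0$ | dependence on $t$ | $t\to\infty$ |
|---|---|---|---|
| rescaled Hitchin norm | $0$ | strictly increasing | semiflat norm |
| $A(q_t)$, genus $g$ | $\pi(g-1)n(n^2-1)/6$ | strictly convex, decreasing | $\sum_iA_n(d_i)$ |
| $A(q_t)$, polynomial of degree $d$ | $A_n(d)$ | convex, nonincreasing | $\sum_iA_n(d_i)$ |

*Table 1. Behavior along a ray.*

For $n=2$ the cyclic locus is the whole Hitchin section. For $n\ge3$ we treat the cyclic locus and the vectors tangent to it, and we make no claim elsewhere.

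Section 2 reviews cyclic Higgs bundles and the two metrics. Section 3 proves the positivity theorem, and Section 4 deduces the monotonicity of the metric. Section 5 contains the application to the energy. Two estimates of a standard kind are proved in the appendices.

## 2. Cyclic Higgs bundles

This section fixes the notation and collects the properties of the Toda equation that we need.

### 2.1. The Toda equation

Fix $n\ge2$. Put $m=\lfloor n/2\rfloor$, and $\rho_j=(n+1-2j)/2$ for $1\le j\le n$. Indices are read modulo $n$, and sums over $j$ run over $\mathbb Z/n$ unless a range is given. A vector $(f_j)$ is called *odd* if $f_{n+1-j}=-f_j$. For an odd vector, $f_0=-f_1$, while $f_{m+1}=-f_m$ if $n$ is even and $f_{m+1}=0$ if $n$ is odd.

We write $\Delta=\partial_z\partial_{\bar z}$ in a local coordinate $z=x+iy$. Integrals are taken with respect to $dx\,dy$.

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$, and let $q\in H^0(\Sigma,K^n)$. The *cyclic Higgs bundle* of $q$ is $\bigoplus_{j=1}^nK^{\rho_j}$ with the Higgs field $\Phi$ whose nonzero entries are $\Phi_{j+1,j}=1$ for $1\le j<n$ and $\Phi_{1,n}=q$. For a metric $\mathrm{diag}(e^{-\ell_j})$ in the frame $(dz^{\rho_j})$, put
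$$H_j=e^{\ell_j-\ell_{j+1}}\quad(1\le j<n),\qquad H_0=|q|^2e^{\ell_n-\ell_1}.\tag{2.1}$$
The forms $H_j|dz|^2$ do not depend on the coordinate. Hitchin's equation becomes the *Toda equation*
$$\Delta\ell_j=J_j,\qquad J_j:=H_j-H_{j-1}.\tag{2.2}$$

**Proposition 2.1** ([Hit92, Sim88, Bar15]). *Equation (2.2) has a unique odd solution $\ell$, and $\mathrm{diag}(e^{-\ell_j})$ is the harmonic metric.*

From now on $\ell$ is this solution. Then $H_{n-j}=H_j$, the vector $J$ is odd, and $\int J_j=2\pi(g-1)\rho_j$. If $q=0$, then
$$H_j=\tfrac12j(n-j)\sigma,\qquad J_j=\rho_j\sigma,\tag{2.3}$$
where $\sigma|dz|^2$ is the metric with $\Delta\log\sigma=\sigma$. Its area is $2\pi(g-1)$.

**Example 2.2** (Rank two (1)). For $n=2$, equation (2.2) reads $\Delta\ell_1=e^{2\ell_1}-|q|^2e^{-2\ell_1}$. The functions $4H_1$ and $4H_0$ are the holomorphic and antiholomorphic energy densities of the harmonic diffeomorphism from $\Sigma$ to a hyperbolic surface with Hopf differential $4q$ [Wolf89].

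The next fact is due to Dai and Li. We include a short proof.

**Proposition 2.3** ([DL19, DL20]). *We have $J_j>0$ for $1\le j\le m$.*

*Proof.* By (2.3) we may assume $q\ne0$. The function $\nu_j=\log(H_j/H_{j-1})$ has the sign of $J_j$, and $\nu_1=+\infty$ at the zeros of $q$. Wherever $\nu_j$ is finite,
$$\Delta\nu_j=2J_j-J_{j-1}-J_{j+1}.$$
Write $x^-=\max(-x,0)$. Put $N_j=J_j^-$ for $1\le j\le m$, and $N_0=N_{m+1}=0$. Kato's inequality and the oddness of $J$ give $\Delta\nu_j^-\ge2N_j-N_{j-1}-N_{j+1}$ in the sense of distributions on $\Sigma$. Hence the sequence $\int N_j$, $0\le j\le m+1$, is convex. It is nonnegative and vanishes at both ends, so it is zero.

Thus $J_j\ge0$ for $1\le j\le m$, and therefore $\Delta\nu_j\le4J_j\le4H_j\nu_j$. Since $\int J_j>0$, the strong maximum principle gives $\nu_j>0$. ∎

Put $S=|q|^{2/n}$. Since $\prod_jH_j=S^n$ and $H_0$ is the smallest of the $H_j$, we have
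$$H_0\le S,\qquad \sum_jH_j\ge nS.\tag{2.4}$$

### 2.2. The linearized operator

The linearization of (2.2) is the operator
$$(Mf)_j=-\Delta f_j+H_j(f_j-f_{j+1})+H_{j-1}(f_j-f_{j-1}).$$
It preserves odd vectors and is symmetric:
$$\sum_j\int\bar u_j(Mf)_j=\sum_j\int\Big(\partial_{\bar z}f_j\,\overline{\partial_{\bar z}u_j}+H_j(f_j-f_{j+1})\overline{(u_j-u_{j+1})}\Big).\tag{2.5}$$
In particular, it is invertible on odd vectors. By the implicit function theorem, $\ell$ depends smoothly on $(\Sigma,q)$, also at $q=0$.

**Lemma 2.4.** *Let $f$ be a real odd vector of smooth functions with $(Mf)_j\ge0$ for $1\le j\le m$. If $Mf$ is not identically zero, then $f_j>0$ everywhere for $1\le j\le m$.*

*Proof.* Suppose that the minimum $\mu$ of $f_1,\dots,f_m$ is negative. Choose the largest $j\le m$ for which $f_j$ attains $\mu$, say at $p$. Then $f_{j-1}(p)\ge\mu$ and $f_{j+1}(p)>\mu$; for $j=1$ and $j=m$ this uses oddness. Hence $(Mf)_j(p)<0$, a contradiction.

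So $f_1,\dots,f_m\ge0$, and $-\Delta f_j+2(H_j+H_{j-1})f_j\ge0$. By the strong maximum principle each of these $f_j$ is positive or identically zero. If one is identically zero, then $(Mf)_j\ge0$ forces its neighbors in $\{1,\dots,m\}$ to vanish too, and so $f=0$. ∎

### 2.3. The Hitchin metric and the semiflat metric

Let $q\neq0$, and let $\dot q\in H^0(\Sigma,K^n)$ be a tangent vector at $q$. Let $\dot\Phi$ have the single nonzero entry $\dot\Phi_{1,n}=\dot q$. The *Hitchin norm* of $\dot q$ is the $L^2$ norm of the harmonic representative:
$$\|\dot q\|_q^2=\min_\psi\big(\|\bar\partial\psi\|_{L^2}^2+\|\dot\Phi+[\Phi,\psi]\|_{L^2}^2\big).$$
Here $\psi$ runs over smooth trace-free endomorphisms. The *semiflat norm* is the $L^2$ norm of the variation of the canonical 1-form $\lambda$ on the spectral curve $\lambda^n=q$:
$$\|\dot q\|^2_{q,\mathrm{sf}}=\frac1n\int S\,\Big|\frac{\dot q}{q}\Big|^2\in[0,\infty].\tag{2.6}$$
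It is finite when the zeros of $q$ are simple. For $n=2$, both squared norms are one quarter of those in [DN19].

For a vector of complex functions $f$, put
$$b_j(f)=f_j-f_{j+1}\quad(1\le j<n),\qquad b_0(f)=\dot q/q+f_n-f_1,$$
$$Q(f)=\sum_j\int\big(|\partial_{\bar z}f_j|^2+H_j|b_j(f)|^2\big).$$
The density $H_0|b_0(f)|^2$ is smooth across the zeros of $q$, and $\sum_jb_j(f)=\dot q/q$.

Consider the family $q+\tau\dot q$, $\tau\in\mathbb C$, and put $\varphi_j=\partial_\tau\ell_j|_{\tau=0}$. For $n=2$ this is, up to normalization, the complex variation of [DN19]. We abbreviate $b_j=b_j(\varphi)$, so that $b_j=\partial_\tau\log H_j$ at $\tau=0$.

**Lemma 2.5.** *We have $\|\dot q\|_q^2=\min_fQ(f)=Q(\varphi)$.*

*Proof.* Grade the endomorphisms by the difference modulo $n$ of the row and column indices. This decomposition is orthogonal. The operator $\bar\partial$ preserves it, $\mathrm{ad}\,\Phi$ raises the degree by one, and $\dot\Phi$ has degree one. Hence the minimum is attained at a diagonal $\psi=\mathrm{diag}(f_j)$, for which the functional equals $Q(f)$.

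The Euler–Lagrange equation of the convex functional $Q$ is $\Delta f_j=H_jb_j(f)-H_{j-1}b_{j-1}(f)$. For $f=\varphi$ this is the $\tau$-derivative of (2.2). Finally, $\varphi$ is odd, hence trace-free. ∎

### 2.4. Decay away from the zeros

For $q\ne0$, let $r$ be the distance to the zeros of $q$ in the flat metric $S|dz|^2$. Away from the zeros, put $w_j=\ell_j-\rho_j\log S$. These are functions, and
$$H_j=S\,e^{w_j-w_{j+1}}\qquad(j\in\mathbb Z/n).\tag{2.7}$$

Estimates of the following type go back to [Min92]; see also [DW15, CL17]. We prove the form that we need in Appendix A.

**Proposition 2.6.** *There are $C,c>0$, depending only on $n$, such that $|w|\le Ce^{-cr}$ wherever $r\ge1$. The same bound holds for every odd solution of (2.2) on $\mathbb C$ when $q$ is a nonconstant polynomial.*

## 3. Positivity in holomorphic families

Here both the surface and the differential are allowed to vary. We derive an elliptic system for the horizontal components of the curvature and apply Lemma 2.4 to it.

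### 3.1. Horizontal lifts

Take a holomorphic family $(\Sigma_\tau,q_\tau)$ over a disc, with local holomorphic coordinates $(z,\tau)$ on the total space. Since $e^{-\ell_j}$ is a metric on a power of the relative canonical bundle, the form $\Theta_j=i\partial\bar\partial\ell_j$ is globally defined on the total space. For $1\le j\le m$ it is positive on the fibres, by Proposition 2.3.

For a real function $u$ and a vector $V=\partial_\tau+a\partial_z$, write the Levi form as
$$L_u(V)=u_{\tau\bar\tau}+a\,u_{z\bar\tau}+\bar a\,u_{\tau\bar z}+|a|^2u_{z\bar z}.$$
For $1\le j\le m$, the lift of $\partial_\tau$ which is $\Theta_j$-orthogonal to the fibres is
$$V_j=\partial_\tau+a_j\partial_z,\qquad a_j=-(\ell_j)_{\tau\bar z}/J_j.$$
Put
$$c_j=L_{\ell_j}(V_j)=(\ell_j)_{\tau\bar\tau}-J_j|a_j|^2.\tag{3.1}$$
These are globally defined functions, and we extend them to an odd vector $c$. Completing the square gives
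$$L_{\ell_j}(\partial_\tau+a\partial_z)=c_j+J_j|a-a_j|^2\qquad(1\le j\le m).\tag{3.2}$$
Thus $\Theta_j$ is positive exactly where $c_j>0$.

The following identity is the one used in [Sch12], written without the Einstein condition.

**Lemma 3.1.** *Let $u(z,\tau)$ be smooth and real, with $J=u_{z\bar z}>0$. Put $a=-u_{\tau\bar z}/J$, $V=\partial_\tau+a\partial_z$ and $c=L_u(V)$. Then*
$$\Delta c=J\,L_{\log J}(V)-J|a_{\bar z}|^2.$$

*Proof.* Put $k=\log J$. From $(Ja)_z=-J_\tau$ we get
$$a_z=-k_\tau-ak_z,\qquad a_{z\bar z}=-k_{\tau\bar z}-a_{\bar z}k_z-ak_{z\bar z}.$$
Moreover, $(J|a|^2)_z=-J_\tau\bar a+Ja\,\overline{a_{\bar z}}$. Differentiating in $\bar z$ and substituting, we obtain
$$\Delta(J|a|^2)=J\big(|k_\tau|^2+|a_{\bar z}|^2-ak_{z\bar\tau}-\bar ak_{\tau\bar z}-|a|^2k_{z\bar z}\big).$$
Subtract this from $\Delta u_{\tau\bar\tau}=J_{\tau\bar\tau}=J(k_{\tau\bar\tau}+|k_\tau|^2)$. ∎

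### 3.2. A Bochner formula for the Toda equation

Recall that $\nu_j=\log(H_j/H_{j-1})$.

**Proposition 3.2.** *For $1\le j\le m$,*
$$\begin{aligned}(Mc)_j={}&J_j|\partial_{\bar z}a_j|^2+\frac{H_jH_{j-1}}{J_j}|V_j\nu_j|^2\\&+H_jJ_{j+1}|a_j-a_{j+1}|^2+H_{j-1}J_{j-1}|a_j-a_{j-1}|^2.\end{aligned}\tag{3.3}$$
*The third term is omitted for $j=m$, and the fourth for $j=1$. For $j=1$, the expression $H_0|V_1\nu_1|^2$ stands for the smooth density*
$$e^{-2\ell_1}\big|q\,V_1(\log H_1+2\ell_1)-V_1q\big|^2 .$$

*Proof.* We first work where $q\ne0$. Put $\alpha=\log H_j$, $\beta=\log H_{j-1}$ and $V=V_j$. For complex numbers $X,Y$ we have
$$H_j|X|^2-H_{j-1}|Y|^2-\frac{|H_jX-H_{j-1}Y|^2}{H_j-H_{j-1}}=-\frac{H_jH_{j-1}}{H_j-H_{j-1}}|X-Y|^2 .$$
Apply this with $X=V\alpha$ and $Y=V\beta$. Since $J_j=e^\alpha-e^\beta$, it gives
$$J_jL_{\log J_j}(V)=H_jL_\alpha(V)-H_{j-1}L_\beta(V)-\frac{H_jH_{j-1}}{J_j}|V\nu_j|^2.\tag{3.4}$$

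The function $\log|q|^2$ is pluriharmonic on the total space. So (2.1) gives
$$L_\alpha(V)=c_j-L_{\ell_{j+1}}(V),\qquad L_\beta(V)=L_{\ell_{j-1}}(V)-c_j.$$
If $j\pm1\in\{1,\dots,m\}$, then $L_{\ell_{j\pm1}}(V)=c_{j\pm1}+J_{j\pm1}|a_j-a_{j\pm1}|^2$ by (3.2). Otherwise $\ell_{j\pm1}$ is $-\ell_j$ or $0$, and $L_{\ell_{j\pm1}}(V)=c_{j\pm1}$. Substituting in (3.4) and using Lemma 3.1, we get (3.3).

If $q$ is not identically zero on the total space, the formula extends over its zero set by continuity. If it is identically zero, the same computation applies with the terms containing $H_0$ deleted. ∎

Let $\mathcal Q_n$ be the total space of the holomorphic vector bundle over Teichmüller space with fibre $H^0(\Sigma,K^n)$. Let $\mathcal U_n\to\mathcal Q_n$ be the universal curve.

**Theorem 3.3.** *For $1\le j\le m$, the form $\Theta_j$ is a Kähler form on $\mathcal U_n$.*

*Proof.* Take a holomorphic disc in $\mathcal Q_n$ with nonzero velocity at $\tau=0$. We must show that $c_j>0$ on the central fibre. All terms on the right of (3.3) are nonnegative. By Lemma 2.4, it is enough to show that they do not all vanish identically.

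The tensor $\partial_{\bar z}a_1$ represents the Kodaira–Spencer class. So we are done if the velocity has a nonzero projection to Teichmüller space.

Otherwise we may take the family $q+\tau\dot q$ on a fixed surface, with $\dot q\ne0$. Suppose that all terms vanish at $\tau=0$. Then $a_j\partial_z$ is a holomorphic vector field on $\Sigma$, so $a_j=0$ and $V_j=\partial_\tau$. It follows that $\partial_\tau J_j=-(J_ja_j)_z=0$ for $1\le j\le m$. By oddness this holds for all $j$, so $\partial_\tau H_j$ is independent of $j$.

If $q=0$, the second term of (3.3) for $j=1$ is a positive multiple of $|\dot q|^2$, which is a contradiction. If $q\neq0$, that term gives $b_1=b_0$ away from the zeros of $q$. We also have $H_1b_1=H_0b_0$ and $H_1>H_0$, so $b_0=0$. Then every $b_j$ vanishes, and $\dot q/q=\sum_jb_j=0$. This is again a contradiction. ∎

**Corollary 3.4.** *The fibre integral $\omega=\sum_{j=1}^m\int_{\mathcal U_n/\mathcal Q_n}\Theta_j\wedge\Theta_j$ is a Kähler form on $\mathcal Q_n$, invariant under the mapping class group. The zero section is totally geodesic, and the induced metric on it is a multiple of the Weil–Petersson metric.*

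*Proof.* The fibre integral of the square of a Kähler form is a Kähler form. By the uniqueness in Proposition 2.1, $\omega$ is invariant under the mapping class group and under $q\mapsto e^{i\theta}q$. The zero section is the fixed locus of this circle action, so it is totally geodesic. Over it, $\Theta_j=\rho_j\,i\partial\bar\partial\log\sigma$, and the last claim is Wolpert's fibre integral formula [Wolp86]. ∎

**Remark 3.5.** For $n=3,4,6$, Labourie [Lab17] identifies $\mathcal Q_n$ with the Hitchin component of $\mathrm{SL}_3(\mathbb R)$, $\mathrm{PSp}_4(\mathbb R)$ and $G_2$, respectively. The Kähler metrics constructed in [KZ17, Lab17] use the complex structure of the dual bundle. The form $\omega$ is compatible with the complex structure of $\mathcal Q_n$ itself.

## 4. Monotonicity of the Hitchin metric

In this section we differentiate the Hitchin norm along a ray and determine its limit. The surface $\Sigma$ is fixed, and $q,\dot q$ are nonzero. Put
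$$q_t=t^{n/2}q,\qquad\dot q_t=t^{n/2}\dot q,\qquad G(t)=t^{-1}\|\dot q_t\|_{q_t}^2 .$$
By (2.6), the same rescaling leaves the semiflat norm unchanged.

### 4.1. The derivative along a ray

Let $\ell_j$, $H_j$, $J_j$ and $M$ now refer to $q_t$. Define an odd vector by $v_j=\rho_j-t\partial_t\ell_j$. By (2.1),
$$t\partial_tH_j=H_j\big(1-(v_j-v_{j+1})\big)\qquad(j\in\mathbb Z/n).\tag{4.1}$$
Differentiating (2.2) therefore gives
$$Mv=J.\tag{4.2}$$

The next formula is related to the fibre integral expression for the Kähler form of the moduli space in [BS06]. We prove it directly.

**Proposition 4.1.** *Let $c_j$ be the functions (3.1) for the family $q_t+\tau\dot q_t$ at $\tau=0$. Then*
$$t^2G'(t)=2\sum_{j=1}^m\int J_jc_j .\tag{4.3}$$

*Proof.* Put $N(t)=tG(t)=Q(\varphi)$, so that $t^2G'=tN'-N$. The expressions $b_j(f)$ do not depend on $t$, and $\varphi$ is a critical point of $Q$. Hence only the coefficients $H_j$ contribute to $N'$. By (4.1) and summation by parts in $j$,
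$$tN'-N=-\sum_j\int|\partial_{\bar z}\varphi_j|^2-\sum_j\int v_j\big(H_j|b_j|^2-H_{j-1}|b_{j-1}|^2\big).$$

Put $\eta_j=(\ell_j)_{\tau\bar\tau}$ at $\tau=0$. Then $(H_j)_{\tau\bar\tau}=H_j(\eta_j-\eta_{j+1}+|b_j|^2)$. Applying $\partial_\tau\partial_{\bar\tau}$ to (2.2), we get
$$(M\eta)_j=-\big(H_j|b_j|^2-H_{j-1}|b_{j-1}|^2\big).$$
By the symmetry of $M$ and (4.2),
$$tN'-N=\sum_j\int\big(J_j\eta_j-|\partial_{\bar z}\varphi_j|^2\big).$$
For $1\le j\le m$ the integrand is $J_jc_j$. The indices $j$ and $n+1-j$ contribute equally, and for odd $n$ the middle index contributes zero. ∎

### 4.2. The limit

We can now prove the main theorem.

**Theorem 4.2.** *Let $q,\dot q\in H^0(\Sigma,K^n)$ be nonzero. Then $G'(t)>0$ for all $t>0$, and*
$$\lim_{t\to0}G(t)=0,\qquad\lim_{t\to\infty}G(t)=\|\dot q\|^2_{q,\mathrm{sf}}.$$
*In particular, $\|\dot q\|_q<\|\dot q\|_{q,\mathrm{sf}}$.*

*Proof.* The inequality $G'>0$ follows from Proposition 4.1 and Theorem 3.3. The limit at $0$ follows from $G(t)=t^{n-1}\|\dot q\|^2_{q_t}$, since the Hitchin norm stays bounded near the zero differential.

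For the limit at infinity, put $F=\dot q/q$ and $S=|q|^{2/n}$. By Proposition 2.6 and (2.7), $H_j/t\to S$ locally uniformly away from the zeros of $q$.

Since $\sum_jb_j=F$, the Cauchy–Schwarz inequality gives $\sum_jH_j|b_j|^2\ge|F|^2/\sum_jH_j^{-1}$. By Fatou's lemma,
$$\lim_{t\to\infty}G(t)\ge\frac1n\int S|F|^2.$$

For the opposite inequality we may assume that this integral is finite. Take a smooth function $0\le\chi\le1$ which vanishes near the zeros of $q$, and test $Q$ on $f_j=\chi\rho_jF/n$. Then
$$b_j(f)=\frac{\chi F}n\quad(1\le j<n),\qquad b_0(f)=\Big(1-\frac{n-1}n\chi\Big)F.$$
The gradient term of $Q(f)$ does not depend on $t$, so it disappears after division by $t$. Also, $H_0/t\le S$ by (2.4). Therefore
$$\lim_{t\to\infty}G(t)\le\int S|F|^2\Big(\frac{n-1}{n^2}\chi^2+\Big(1-\frac{n-1}n\chi\Big)^2\Big).$$
Let $\chi\to1$ away from the zeros. By dominated convergence, the right side tends to $\frac1n\int S|F|^2$. ∎

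**Example 4.3** (Rank two (2)). In the normalization of [DN19], the Hitchin metric on the Hitchin section satisfies
$$g_q(\dot q,\dot q)<2\int_\Sigma\frac{|\dot q|^2}{|q|}$$
for all nonzero quadratic differentials $q$ and $\dot q$. So the exponentially small difference estimated there is negative at every scale.

## 5. Application: Convexity of the energy and extremal polygons

We apply Theorem 4.2 in the radial direction. The *energy* and its *excess* over the spectral area are
$$E(q)=\sum_j\int H_j=\|\Phi\|_{L^2}^2,\qquad A(q)=\int\Big(\sum_jH_j-nS\Big).$$
The second integrand is nonnegative by (2.4). We use the same definition of $A$ for polynomial differentials on $\mathbb C$. The excess is invariant under biholomorphisms and under $q\mapsto e^{i\theta}q$.

### 5.1. Splitting of differentials

The following two propositions are proved in Appendix B. The existence and uniqueness in the first are known; see [DW15, LM20].

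**Proposition 5.1.** *For every nonconstant polynomial $P$, equation (2.2) with $q=P\,dz^n$ has a unique odd solution on $\mathbb C$, and $A(P)<\infty$. Moreover, $A(\gamma z^d)=A_n(d)$ for $\gamma\ne0$, with $A_n(d)$ as in (1.1).*

Let $(\Sigma_k,q^k)$ be a sequence in which each term is a compact surface with a nonzero $n$-differential, or the plane with a polynomial differential. We say that it *splits into* nonconstant polynomials $P_1,\dots,P_s$ if there are $R_0>0$, radii $R_k\to\infty$, and holomorphic embeddings $\iota_{i,k}:\{|z|<R_k\}\to\Sigma_k$ with these properties:

- $\iota_{i,k}^*q^k\to P_i\,dz^n$ locally uniformly, for each $i$.
- For each $R\ge R_0$ and all large $k$, the $s$ images of $\{|z|\le R\}$ are disjoint, and together they contain all zeros of $q^k$.

**Proposition 5.2.** *If $(\Sigma_k,q^k)$ splits into $P_1,\dots,P_s$, then $A(q^k)\to\sum_iA(P_i)$.*

We need three instances of splitting.

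**Example 5.3.** (a). Let $q$ have zeros of orders $d_1,\dots,d_s$, on a compact surface or on $\mathbb C$. Near each zero there is a coordinate in which $q=z^{d_i}dz^n$. Dilating these coordinates shows that $q_t$ splits into $z^{d_1},\dots,z^{d_s}$ as $t\to\infty$.

(b). Let $P$ have degree $d$ and leading coefficient $\gamma$. Substitute $z=\lambda\zeta$ with $t^{n/2}\gamma\lambda^{d+n}=1$. This shows that $P_t$ splits into the single monomial $\zeta^d$ as $t\to0$.

(c). Let $P$ have degree $d\ge1$. Choose $g\ge2$ with $e:=n(g-1)-d>0$, and put
$$\Sigma_k:\ y^2=1-(z/k)^{2g+2},\qquad q^k=P(z)\,(dz/y)^n.$$
The form $dz/y$ vanishes only at the two points over $z=\infty$, to order $g-1$ at each. So $q^k$ is holomorphic. Its zeros are those of $P$ on the two sheets, and two zeros of order $e$ at infinity.

On the two sheets over $|z|<k$, the differential $q^k$ converges locally uniformly to $(\pm1)^nP\,dz^n$. Near each point at infinity, in the coordinate $u=k/z$, it has the form $k^{n+d}u^eF_k(u)\,du^n$. Here $F_k$ converges uniformly near $u=0$ to a function which does not vanish at $0$. Dilating $u$, we see that the sequence splits into $P$, $(-1)^nP$, $z^e$ and $z^e$.

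### 5.2. Compact surfaces

**Theorem 5.4.** *Let $q\ne0$ be a holomorphic $n$-differential on a compact surface of genus $g\ge2$, with zeros of orders $d_1,\dots,d_s$. Then $E(q_t)$ is strictly convex in $t$. The excess $A(q_t)$ is strictly convex, and it decreases strictly from $\pi(g-1)n(n^2-1)/6$ to $\sum_iA_n(d_i)$. In particular,*
$$E(q)>n\int|q|^{2/n}+\frac{\pi}{12}\,n(n-1)(g-1),\tag{5.1}$$
*and the constant is optimal on every surface.*

*Proof.* By (4.1),
$$t\partial_tE(q_t)=E(q_t)-\sum_j\int v_jJ_j.$$
Take $\dot q=nq$. The solution $\ell$ depends only on $|q|$, and $q_t+\tau\dot q_t=(1+n\tau)q_t$. Hence $\varphi_j=t\partial_t\ell_j=\rho_j-v_j$ and $b_j=1-(v_j-v_{j+1})$. By (2.5) and (4.2),
$$tG(t)=Q(\varphi)=E(q_t)-2\sum_j\int v_jJ_j+\sum_j\int v_j(Mv)_j=t\partial_tE(q_t).$$

Thus $\partial_tE(q_t)=G(t)$. By Theorem 4.2, this derivative increases strictly to $\|nq\|^2_{q,\mathrm{sf}}=n\int|q|^{2/n}$. So $A(q_t)=E(q_t)-nt\int|q|^{2/n}$ is strictly convex and strictly decreasing.

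Its limit at $t=0$ is computed from (2.3). Its limit at infinity is given by Example 5.3 (a) and Propositions 5.1 and 5.2.

Finally, $A_n(d)\ge dA_n(1)=d\pi(n-1)/24$ and $\sum_id_i=n(2g-2)$, which gives (5.1). The bound is approached along the ray of any differential with simple zeros. ∎

**Example 5.5** (Rank two (3)). Let $\mathcal E$ be the energy of a harmonic diffeomorphism from $\Sigma$ to a hyperbolic surface, and let $\phi$ be its Hopf differential. The inequality of Wolf and Minsky [Wolf89, Min92] is
$$0\le\mathcal E-2\|\phi\|_{L^1}\le2\pi|\chi(\Sigma)|.$$
By Example 2.2, the middle term is $4A$. Theorem 5.4 therefore replaces the lower bound by the optimal one:
$$\mathcal E-2\|\phi\|_{L^1}>\frac\pi3|\chi(\Sigma)|.$$
It also shows that $\mathcal E$ is strictly convex along each ray $t\phi$ of Wolf's parametrization of Teichmüller space.

### 5.3. Polynomial differentials

**Theorem 5.6.** *Let $P$ be a polynomial of degree $d\ge1$ whose zeros have orders $d_1,\dots,d_s$. Then $A(P_t)$ is convex and nonincreasing in $t$. It tends to $A_n(d)$ as $t\to0$ and to $\sum_iA_n(d_i)$ as $t\to\infty$. Consequently,*
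$$\sum_iA_n(d_i)\le A(P)\le A_n(d),$$
*and equality holds on the right if and only if $P=\gamma(z-z_0)^d$.*

*Proof.* Take the sequence in Example 5.3 (c). By Propositions 5.1 and 5.2, for each $t>0$,
$$A\big((q^k)_t\big)\longrightarrow2A(P_t)+2A_n(e).$$
The left side is convex and decreasing in $t$ by Theorem 5.4. So $A(P_t)$ is convex and nonincreasing. Its limits are given by Example 5.3 (b) and (a).

If $s=1$, the two limits agree. If $s\ge2$, then $\sum_iA_n(d_i)<A_n(d)$, because $A_n(d)/d$ is strictly increasing in $d$. A convex nonincreasing function which is constant on an interval $(0,t_0]$ is constant on $(0,\infty)$. Hence $A(P_t)<A_n(d)$ for all $t>0$. ∎

For $n=3$, polynomials of degree $d$ correspond to convex projective $(d+3)$-gons, and $z^d$ corresponds to the regular one [DW15]. The case $n=2$ has a similar meaning.

**Example 5.7** (Rank two (4)). Alday and Maldacena [AM09] associate with a polynomial quadratic differential of degree $d$ a surface in $\mathrm{AdS}_3$ bounded by a null polygon with $2d+4$ sides. The part of its regularized area which has no explicit expression is
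$$A_{\sinh}(P)=4\int_{\mathbb C}\big(e^{2\ell_1}-|P|\big)=2A(P)+2\int_{\mathbb C}J_1 .$$
Stokes' theorem and Proposition 2.6, with the corresponding gradient estimate, give $\int J_1=\pi d/4$. Theorem 5.6 then yields
$$\frac{7\pi}{12}\,d\ \le\ A_{\sinh}(P)\ \le\ \frac{\pi d(3d+4)}{4(d+2)} .$$
The two bounds are the values found in [AM09] for widely separated simple zeros and for the regular polygon. The upper bound is attained only by $P=\gamma(z-z_0)^d$, that is, by the regular polygon.

**Remark 5.8.** In [AMSV10], $A_{\sinh}$ is identified, up to an additive constant, with the free energy of a thermodynamic Bethe ansatz system, in general with complex masses. In that language, Theorem 5.6 says that the finite-size $c$-function decreases with the scale. Such monotonicity is commonly observed but is not evident from the integral equations; see the comment in [FI92]. Our proof does not use this identification.

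## Appendix A. Proof of Proposition 2.6

The flat metric is complete. So a point $p$ with $r=r(p)>0$ is the image of the center under a holomorphic local isometry from the Euclidean disc $\{|\zeta|<r\}$. Pull the solution back to this disc, where $S=1$.

Put $x_j=w_j-w_{j+1}$ and $u=|w|^2=\sum_jw_j^2$. Then $\Delta w_j=e^{x_j}-e^{x_{j-1}}$ and $\sum_jx_j=0$. Therefore
$$\Delta u\ge2\sum_jw_j\Delta w_j=2\sum_jx_j(e^{x_j}-1).$$
Every term on the right is nonnegative. Since $\sum_jw_j=\sum_jx_j=0$, we have $\max_jx_j\ge c_1|w|$ for some $c_1=c_1(n)>0$. Using $x(e^x-1)\ge x^2+x^4/6$ for $x\ge0$, we obtain
$$\Delta u\ge c_2(u+u^2),\qquad c_2=c_2(n)>0.$$

Put $B=6/c_2$. The function $U=B(1-|\zeta|^2)^{-2}$ satisfies $\Delta U\le c_2U^2$ on the unit disc and tends to infinity at its boundary. The maximum principle gives $u\le B$ wherever $r>1$, and by continuity wherever $r\ge1$.

In particular, $u\le B$ on $\{|\zeta|\le r-1\}$. On this disc, compare $u$ with the solution $I_0(2\sqrt{c_2}\,|\zeta|)$ of $\Delta I=c_2I$, where $I_0$ is the modified Bessel function. We get
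$$u(p)\le B/I_0\big(2\sqrt{c_2}\,(r-1)\big),$$
which decays exponentially in $r$. ∎

## Appendix B. Proof of Propositions 5.1 and 5.2

*Step 1. Uniqueness on the plane.* Let $\ell$ and $\ell'$ be odd solutions for $P$, and put $\delta=\ell-\ell'$. Then
$$\Delta|\delta|^2\ge2\sum_j(\delta_j-\delta_{j+1})(H_j-H'_j)\ge0,$$
because $H_j=e^{\delta_j-\delta_{j+1}}H_j'$. By Proposition 2.6, $\delta\to0$ at infinity. Hence $\delta=0$.

*Step 2. A tail estimate.* Consider a compact surface or the plane, and suppose that $q$ has at most $D$ zeros, counted with multiplicity. Every point is joined to a nearest zero by a straight segment, and a zero of order $d$ has cone angle $2\pi(1+d/n)$. So the set $\{r\le\varrho\}$ has flat area at most $2\pi D\varrho^2$.

Where $r\ge1$, Proposition 2.6 and (2.7) give $0\le\sum_jH_j-nS\le C'e^{-cr}S$. Summing over the sets $\{l\le r<l+1\}$, we find that
$$\int_{\{r\ge\varrho\}}\Big(\sum_jH_j-nS\Big)\longrightarrow0\qquad(\varrho\to\infty),\tag{B.1}$$
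uniformly for fixed $n$ and $D$. In particular, $A(P)$ is finite whenever the solution exists.

*Step 3. Convergence of the solutions, and existence.* Let $(\Sigma_k,q^k)$ split into $P_1,\dots,P_s$, and suppose that each term has an odd solution $\ell^k$. Enlarge $R_0$ so that all zeros of the $P_i$ lie in $\{|z|<R_0\}$. By Hurwitz's theorem, the number of zeros of $q^k$ is bounded.

Let $\Omega_{k,R}$ be the union of the images of $\{|z|<R\}$. A path from the complement of $\Omega_{k,R}$ to a zero must cross one of the annuli $R_0<|z|<R$. Hence there are numbers $\varrho(R)\to\infty$ such that, for each large $R$ and all large $k$,
$$r\ge\varrho(R)\quad\text{outside }\Omega_{k,R}.\tag{B.2}$$

Work in the $i$-th coordinate disc. By (B.2) and Proposition 2.6, $\ell^k$ is bounded on the circle $|z|=R$, uniformly in $k$. Inside the circle, the inequality $xe^x\ge-1$ gives
$$\Delta|\ell^k|^2\ge2\sum_j(\ell^k_j-\ell^k_{j+1})H^k_j\ge-2\big(n-1+|q^k|^2\big).$$
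So $|\ell^k|^2+C_R|z|^2$ is subharmonic for some constant $C_R$, and $\ell^k$ is uniformly bounded on $\{|z|\le R\}$. By elliptic regularity, every subsequence has a further subsequence which converges smoothly on compact sets to an odd solution for $P_i$ on $\mathbb C$.

Applied to the compact surfaces of Example 5.3 (c), this proves existence for every $P$. In general, Step 1 shows that the whole sequence converges to the solution for $P_i$.

*Step 4. Convergence of the excess.* By Step 3, the part of $A(q^k)$ coming from $\Omega_{k,R}$ converges to the sum of the parts of the $A(P_i)$ coming from $\{|z|<R\}$. By (B.1) and (B.2), the remainder is small when $R$ is large, uniformly for large $k$. This proves Proposition 5.2.

*Step 5. Monomials.* After a linear change of coordinate we may take $P=z^d$. By uniqueness, the solution is radial. Put
$$\xi=\log|z|^2,\qquad\kappa=1+d/n,\qquad W(w)=\sum_j\big(e^{w_j-w_{j+1}}-1\big).$$
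Then $w_j=\ell_j-\rho_j\xi d/n$. Equation (2.2) and the excess become
$$w_j''=e^{\kappa\xi}\,\frac{\partial W}{\partial w_j},\qquad A(z^d)=\pi\int_{\mathbb R}e^{\kappa\xi}W\,d\xi,$$
where primes denote derivatives in $\xi$. It follows that
$$\Big(\tfrac12|w'|^2-e^{\kappa\xi}W\Big)'=-\kappa e^{\kappa\xi}W .$$

As $\xi\to+\infty$, the bracket tends to $0$, by Proposition 2.6 and the interior gradient estimate. As $\xi\to-\infty$, the smoothness of $\ell$ at the origin gives $w_j'\to-\rho_jd/n$ and $e^{\kappa\xi}W\to0$. Since $\sum_j\rho_j^2=n(n^2-1)/12$, we conclude that
$$A(z^d)=\frac{\pi}{2\kappa}\cdot\frac{d^2}{n^2}\cdot\frac{n(n^2-1)}{12}=A_n(d).\qquad∎$$
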